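\documentclass[10pt,conference]{IEEEtran}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\SU}{\mathcal{U}}

\begin{document}

\title{\huge A Short Existence Proof for Functional Regenerating Codes with
Uncoded Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distributed storage systems use regenerating codes to limit the traffic needed
to replace a failed node. {\em Functional minimum storage regenerating (FMSR)}
codes do so with {\em uncoded} repair, in which each surviving node only reads
a stored chunk and forwards it. Hu, Lee, and Shum showed that double-fault
tolerant FMSR codes exist: over a large field, a random repair preserves both
the MDS property and the so-called repair MDS property. In this paper, we give
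a short proof of their theorem. One substitution in the repair equation reduces
the decodability conditions to the pairwise independence of vectors in a plane.
For $n$ nodes and a field of size $q$, the proof bounds the failure probability
of a repair by $n^3/q$. It also yields a deterministic repair over a field of
size $O(n^2)$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Large storage systems spread each file over many nodes, and they must keep the
file readable while nodes fail and are replaced. With a {\em maximum distance
separable (MDS)} code, any $k$ of the $n$ nodes determine the file.
{\em Regenerating codes} \cite{dimakis10} offer the same protection and
download less data to rebuild a node, but they usually ask the surviving nodes
to compute on what they store.

{\em Functional minimum storage regenerating (FMSR)} codes, introduced in the
NCCloud system \cite{nccloud}, avoid this computation. For $k=n-2$, each node
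holds two chunks. A replacement node receives one chunk from every survivor and
stores two linear combinations of what it receives. The code therefore changes
with every repair, and it is not obvious that it can remain MDS. NCCloud guards
against this by testing a second condition, the {\em repair MDS (rMDS)}
property, which looks one failure ahead.

The main theorem of Hu, Lee, and Shum \cite[Theorem~1]{hls} justifies this
design. It states that, for $k=n-2$, a repair with random coefficients
preserves both properties with probability tending to $1$ as the field grows.
Their proof treats the MDS property and five kinds of chunk collections
separately, appealing to the Schwartz--Zippel theorem for determinants of order
$2k$. Later and more general proofs \cite{gs1,gs2,gh} analyze disjoint paths in
a graph that records the whole history of repairs.

In this paper, we derive the theorem from one identity. If we eliminate a
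surviving node from the repair equation, we get two linear equations among the
other chunks. Two missing chunks can be solved for whenever their coefficient
vectors in $\BF_q^2$ are independent, and these vectors can be read off
directly. We make two contributions.
\begin{itemize}
\item
We give a self-contained proof of the existence theorem, with an explicit
probability bound. It covers every choice of chunks for which the repair can
succeed. We also spell out a convention in the definition of the rMDS property
without which the theorem would be false.
\item
We deduce a deterministic repair that works for any number of rounds over any
field with more than $(n-1)(3n-2)/2$ elements.
\end{itemize}

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model}
sets up the model. The existence proof is in Section~\ref{sec:existence} and
the deterministic repair is in Section~\ref{sec:deterministic}. We close in
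Section~\ref{sec:conclusions}.

\section{Background and Related Work}
\label{sec:related}

Dimakis et al.\ \cite{dimakis10} determine the tradeoff between storage and
repair bandwidth under functional repair, where the new chunks may differ from
the lost ones. Wu \cite{wu10} shows that a fixed field supports arbitrarily
many such repairs. Both works let the surviving nodes encode.

For uncoded repair at minimum storage, Shum and Hu \cite{sh12} treat $k=2$, and
Hu, Lee, and Shum \cite{hls} treat $k=n-2$. A later paper \cite{hlsz} also
repairs two simultaneous failures when $k=n-3$. We rely on the account of it in
\cite{gh}, according to which its guarantee is probabilistic and has no
explicit field size.

Gao and Shum \cite{gs1,gs2} reach the whole tradeoff with uncoded repair, and
Gao and Hou \cite{gh} handle multiple failures at minimum storage. These proofs
have two stages. They first show that a signal-flow graph of all past repairs
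contains enough vertex-disjoint paths, which \cite{gh} does by counting cuts
and applying Menger's theorem. They then realize the resulting independence
conditions by vectors. Their results cover far more parameters than ours. For
$k=n-2$ and $n-1$ helpers, the sufficient field size is of order $n^4$ in
\cite{gs1} and of order $n^3$ in \cite{gh}. Our proof examines one repair at a
time and needs no graph or matroid.

The work closest to our argument is the deterministic construction in
\cite[Section~V and Appendix]{hls}. From it we take the rule for selecting
chunks, the condition that we call admissibility, and the idea of expanding a
downloaded chunk in the chunks of $k$ other nodes. The vectors
$\gamma_i+\alpha_i\gamma_a$ below also appear there, coordinate by coordinate,
in inequalities used to maintain a weakened rMDS property. Our addition is to
keep the terms of the chunks that were not downloaded, and to observe that
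their coefficients are nonzero multiples of a single vector. The textbook
parity-check criterion for correcting erasures then gives the MDS property and
the full rMDS property together.

\section{System Model for FMSR Codes}
\label{sec:model}

\subsection{Basics of FMSR Codes}

Throughout, $n\ge 3$, $k=n-2$, and $\BF_q$ is a field with $q\ge 2n$ elements.
A file is cut into $2k$ pieces. A {\em chunk} is a linear combination of the
pieces, and we represent it by its row vector of coefficients in $\BF_q^{2k}$.
Each of the $n$ nodes stores two chunks. A collection of $2k$ chunks is
{\em decodable} if it spans $\BF_q^{2k}$, or equivalently is a basis. As in
\cite{hls}, the initial chunks come from a Reed--Solomon code, so any $2k$ of
them are decodable.

In a {\em round} of repair, some node $\ell$ fails. We make a {\em selection}
of one chunk $X_i$ from each node $i\ne\ell$. The other chunk of node $i$ is
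denoted by $Y_i$ and is called {\em unread}. The new node $\ell$ stores
$Z_j=\sum_{i\ne\ell}\gamma_{i,j}X_i$ for $j=1,2$. Write $\gamma_i$ for the
column vector $(\gamma_{i,1},\gamma_{i,2})^T$, and $e_1,e_2$ for the unit
column vectors of $\BF_q^2$. The two equations then read
\begin{equation}
\label{eq:repair}
e_1Z_1+e_2Z_2=\sum_{i\ne\ell}\gamma_iX_i .
\end{equation}
The repair is {\em random} if the $\gamma_i$ are drawn independently and
uniformly from $\BF_q^2$. A round reads and transfers $n-1$ chunks, which meets
the lower bound of \cite{dimakis10}.

\subsection{Formulation of the Repair Problem}

We restate the notions of \cite{hls} for $k=n-2$, describing each collection by
what it omits. For a node $a$ and two distinct chunks $C,D$ stored elsewhere,
let $\SU(a;C,D)$ be the $2k$ chunks that remain when we delete $C$, $D$, and
both chunks of node $a$.

\begin{definition}
{\em MDS property.} The chunks of any $k$ nodes are decodable. That is,
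$\SU(a;C,D)$ is decodable whenever $C$ and $D$ lie on the same node.
$\hfill\Box$
\end{definition}

\begin{definition}
{\em Repair-based collection (RBC).} An RBC is a collection $\SU(a;C,D)$ in
which $C$ and $D$ lie on different nodes. $\hfill\Box$
\end{definition}

\begin{definition}
\label{def:ldc}
{\em Linear dependent collection (LDC).} An RBC containing the new chunks
$Z_1,Z_2$ of a round is an LDC if replacing these two by all the $X_i$ leaves
fewer than $2k$ distinct chunks. It remains an LDC until a node holding one of
its chunks fails. $\hfill\Box$
\end{definition}

An LDC has rank less than $2k$ whatever the coefficients are. In $\SU(a;C,D)$,
the replacement leaves the $2k+2$ surviving chunks, less $Y_a$ and less those
of $C,D$ that are unread. So the LDCs created by a round are exactly
\begin{equation}
\label{eq:ldc}
\SU(a;Y_b,Y_c),\qquad a,b,c,\ell\ \text{distinct}.
\end{equation}

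\begin{definition}
{\em Repair MDS (rMDS) property.} Every RBC is decodable or is an LDC.
$\hfill\Box$
\end{definition}

\textbf{Remark.} The last sentence of Definition~\ref{def:ldc} is not stated in
\cite{hls}, whose proof examines only RBCs that meet the repaired node. It
cannot be dropped when $n\ge4$. If node $a$ fails next, the collection
(\ref{eq:ldc}) is untouched. It is still a non-decodable RBC, and it contains
no chunk of the newly repaired node. Thus no repair could preserve the rMDS
property if only the latest LDCs were exempt. The convention does not affect
RBCs that meet the repaired node.

\begin{definition}
{\em Admissible selection.} A selection for node $\ell$ is admissible if every
RBC containing it is decodable. That is, $\SU(\ell;Y_a,Y_b)$ is decodable for
all distinct $a,b\ne\ell$. $\hfill\Box$
\end{definition}

\section{Existence}
\label{sec:existence}

We use two lemmas. Lemma~\ref{lem:select}, which plays the role of
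\cite[Lemma~2]{hls}, says which chunks to read. Lemma~\ref{lem:repair} contains
the substitution and describes the effect of a random repair.

\begin{lemma}
\label{lem:select}
If the MDS and rMDS properties hold after a round, then every node has an
admissible selection.
\end{lemma}

\begin{IEEEproof}
Let $\ell$ be the node just repaired. For node $\ell$, select the $X_i$ again.
By (\ref{eq:repair}), the span of $\SU(\ell;Y_a,Y_b)$ contains $Z_1,Z_2$, and
hence all chunks of the $k$ nodes other than $a,b$. So this collection is
decodable by the MDS property.

For a node $a\ne\ell$, select $Z_1$ and the $Y_i$ with $i\ne a,\ell$. An RBC
containing these chunks is not of the form (\ref{eq:ldc}). It is not an older
LDC either, since it contains $Z_1$. So it is decodable by the rMDS property.
\end{IEEEproof}

\begin{lemma}
\label{lem:repair}
Suppose that the MDS property holds, and that node $\ell$ undergoes a random
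repair from an admissible selection. Then, with probability at least $1-n^3/q$,
every collection $\SU(a;C,D)$ with $a\ne\ell$ and with $C,D$ not both unread is
decodable after the repair.
\end{lemma}

\begin{IEEEproof}
Fix $a\ne\ell$, and let $i$ range over the $k$ nodes other than $a$ and $\ell$.
Their chunks form a basis, so
\[
X_a=\sum_i(\alpha_iX_i+\beta_iY_i)
\]
for some scalars $\alpha_i,\beta_i$. No $\beta_i$ is zero, since otherwise this
would be a linear dependence within the decodable collection
$\SU(\ell;Y_a,Y_i)$. Substituting for $X_a$ in (\ref{eq:repair}) gives
\begin{equation}
\label{eq:key}
e_1Z_1+e_2Z_2=\sum_i(\gamma_i+\alpha_i\gamma_a)X_i+\sum_i\beta_i\gamma_aY_i .
\end{equation}
This is a pair of linear equations among the chunks outside node $a$. Up to
nonzero scalars, their coefficient vectors are the $n+1$ vectors
\begin{equation}
\label{eq:list}
e_1,\quad e_2,\quad \gamma_a,\quad \gamma_i+\alpha_i\gamma_a\ \ (i\ne a,\ell),
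\end{equation}
where $\gamma_a$ is shared by the unread chunks and each other vector belongs
to one chunk.

Suppose that no two vectors in (\ref{eq:list}) are linearly dependent. Then we
can solve (\ref{eq:key}) for any two chunks $C,D$ that are not both unread. So
the span of $\SU(a;C,D)$ contains $C$ and $D$, and therefore contains the whole
basis $\{X_i,Y_i\}$, as required.

The last $n-1$ vectors in (\ref{eq:list}) are independent uniform random
vectors, because they arise from the $\gamma$'s by an invertible change of
variables. Each has at most $n$ predecessors in the list, so it is a multiple
of one of them with probability at most $n/q$. Summing over these $n-1$ vectors
and the $n-1$ choices of $a$ bounds the failure probability by
$n(n-1)^2/q<n^3/q$.
\end{IEEEproof}

\begin{theorem}
\label{thm:main}
Let $k=n-2$ and $r\ge1$. Suppose that the MDS and rMDS properties hold before
round $r$, as they do for $r=1$. Whichever node fails, it has an admissible
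selection. A random repair from any such selection preserves both properties
with probability at least $1-n^3/q$.

Consequently, for any sequence of failures, both properties hold throughout the
first $r$ rounds with probability at least $1-rn^3/q$, which tends to $1$ as
$q\to\infty$.
\end{theorem}

\begin{IEEEproof}
Initially any $2k$ chunks are decodable, so both properties hold and every
selection is admissible. For $r>1$, Lemma~\ref{lem:select} provides an
admissible selection. Let $\ell$ be the failed node, and assume the conclusion
of Lemma~\ref{lem:repair}.

{\em MDS property.} Any $k$ nodes omit two nodes, one of which is some
$a\ne\ell$. The two chunks of the other are not both unread, so the $k$ nodes
are decodable.

{\em rMDS property.} An RBC $\SU(a;C,D)$ with $a\ne\ell$ is decodable unless
$C,D$ are both unread, in which case it is the LDC (\ref{eq:ldc}). An RBC with
$a=\ell$ is unchanged by the round, so it is still decodable or still an LDC.

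The last assertion follows by summing the failure probabilities of the $r$
rounds.
\end{IEEEproof}

Restricting to admissible selections loses nothing: the first paragraph of the
proof of Lemma~\ref{lem:select} shows that a repair can result in an MDS code
only if its selection was admissible. Also, the bound for one round does not
depend on $r$. If $q\ge2n^3$ and we redraw the coefficients until both
properties hold, then the system survives indefinitely, with at most two draws
per round in expectation.

\section{Deterministic FMSR Codes}
\label{sec:deterministic}

Randomness served only to make the vectors in each list (\ref{eq:list})
pairwise linearly independent. We can achieve this over a smaller field by
choosing the $\gamma_i$ one at a time. Greedy choices of this kind are standard
in network coding, and are also used in \cite{gs2,gh}. This section is not
needed for Theorem~\ref{thm:main}.

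\begin{theorem}
\label{thm:det}
If $k=n-2$ and $q>(n-1)(3n-2)/2$, then a deterministic uncoded repair maintains
the MDS and rMDS properties along every infinite sequence of failures.
\end{theorem}

\begin{IEEEproof}
Use any fixed selection in the first round, and the selection from the proof of
Lemma~\ref{lem:select} afterwards. Write $w_{a,i}$ for the vector
$\gamma_i+\alpha_i\gamma_a$ in the list (\ref{eq:list}) of node $a$. Since
$\det(\gamma_a,w_{a,i})=\det(\gamma_a,\gamma_i)$, it suffices to make
\begin{gather*}
\det(e_j,\gamma_i),\qquad \det(\gamma_i,\gamma_h),\\
\det(e_j,w_{a,i}),\qquad \det(w_{a,i},w_{a,h})
\end{gather*}
nonzero for $j=1,2$ and all distinct surviving nodes $a,i,h$.

We fix the $\gamma$'s in order, keeping each determinant nonzero once all its
node indices have been treated. When we reach $\gamma_m$, at most $k$ nodes
have been treated. Up to sign, the number of newly determined determinants is
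at most
\[
2+k+4k+3\binom{k}{2}=\frac{(n-1)(3n-2)}{2}<q .
\]
Each is an affine function of $\gamma_m$, because $\det(\gamma_m,\gamma_m)=0$.

None of these functions is identically zero. If $m$ plays the role of $a$, then
setting $\gamma_m=0$ gives an earlier determinant, which is nonzero. Otherwise
the function is $\pm\det(v,\gamma_m+u)$ with $u,v$ already fixed. Here $v\ne0$,
since $v$ is a unit vector or occurs in an earlier determinant.

Each determinant therefore excludes at most $q$ of the $q^2$ values of
$\gamma_m$, and we take the first value that remains. The proofs of
Lemma~\ref{lem:repair} and Theorem~\ref{thm:main} now show that the round
preserves both properties.
\end{IEEEproof}

For example, $\mathrm{GF}(2^8)$ suffices for all $n\le13$. This is the field
used in the experiments of \cite{hls}, which go up to $n=12$.

\section{Conclusions}
\label{sec:conclusions}

The existence of double-fault tolerant FMSR codes follows from the identity
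(\ref{eq:key}). In it, the unread chunks have parallel coefficient vectors,
which accounts for the LDCs, while the other coefficient vectors are fixed unit
vectors or uniformly random. This gives the MDS and rMDS properties at once, an
explicit failure probability, and a deterministic repair over a field of
quadratic size. The argument is specific to $k=n-2$, the setting of \cite{hls}.
For other parameters we refer to \cite{gs1,gs2,gh}.

\end{document}
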